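\documentclass[a4paper]{amsart}
\title[Greatest common divisors along orbits]{Greatest common divisors along orbits of polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\begin{abstract}
Let $f$ be a polarized endomorphism of a projective variety over $\Qb$,
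and let $Y$ be a subscheme of codimension at least two
which satisfies a weak condition on ramification.
We show that the generalized greatest common divisor with respect to $Y$
is negligible compared with the height along every Zariski dense orbit,
outside a set of iterates of density zero.
This is the density one form of the dynamical gcd conjecture.
The proof does not assume Vojta's conjecture.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
Bugeaud, Corvaja and Zannier \cite{bcz03} proved that
\[
\log\gcd(a^n-1, b^n-1)=o(n)
\]
for multiplicatively independent integers $a, b \geq 2$.
Silverman \cite{sil05} interpreted the left hand side as the height $h_Y$
attached to a subscheme $Y$ of codimension two,
and related such bounds to Vojta's conjecture for blow-ups.
Unconditional generalizations are known for tori
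(cf. \cite{cz05}, \cite{lev19})
and, by a recent preprint, for Abelian surfaces \cite{ab26}.

The same behavior is expected without any group structure.
Let $f$ be an endomorphism of a projective variety $X$ over $\Qb$,
$H$ an ample divisor,
$Y \subset X$ a closed subscheme of codimension at least two,
and $x$ a point with Zariski dense orbit.
The {\it dynamical gcd conjecture} predicts that
\begin{equation}
\label{gcd conj}
\lim_{n \to \infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}=0,
\end{equation}
unless there is a geometric obstruction,
such as very strong ramification of the iterates over $Y$
(cf. \cite[Section 19]{sil24}, \cite{mat25}).
Statements of this form were deduced from Vojta's conjecture
by Huang \cite{hua20} for pairs of rational functions,
and by Matsuzawa \cite{mat20} for more general morphisms.

The closest unconditional result is also due to Matsuzawa \cite{mat25}.
He proved (\ref{gcd conj}) for generic orbits when $d_c(f)^{1/c}<\alpha_f(x)$,
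where $c$ is the codimension of $Y$,
$d_c(f)$ is the $c$-th dynamical degree,
and $\alpha_f(x)$ is the arithmetic degree.
As he points out, the two sides are equal when $f$ is polarized.
Hence his theorem applies to no endomorphism of a projective space,
and to no pair of polynomials of the same degree.
We treat this case.

For an endomorphism $f$ of $\PP^N$,
a proper subvariety $V \subset \PP^N_{\mathbb{C}}$ is called {\it exceptional}
if $f^{-k}(V)=V$ as sets for some $k \geq 1$.

\begin{thm}
\label{intro proj}
Let $f \colon \PP^N \to \PP^N$ be a morphism over $\Qb$
given by forms of degree $d \geq 2$.
Let $Y$ be a closed subscheme of codimension at least two
which contains no exceptional subvariety,
and let $x \in \PP^N(\Qb)$ have Zariski dense orbit.
Then for every $\epsilon>0$, we have
\[
h_Y(f^n(x)) \leq \epsilon\, h(f^n(x))
\]
for all $n$ outside a set of Banach density zero.
\end{thm}

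The general statement is Theorem \ref{main thm}.
It applies to polarized endomorphisms of arbitrary projective varieties,
and to all endomorphisms of smooth surfaces with $d_1(f)>1$.
For $\PP^1 \times \PP^1$, it gives a dynamical version
of the theorem of Bugeaud, Corvaja and Zannier:

\begin{thm}
\label{intro poly}
Let $f, g \in \mathbb{Z}[T]$ have the same degree $d \geq 2$,
and let $a, b, a', b' \in \mathbb{Z}$.
Assume that $a'$ has infinite backward orbit under $f$,
and that no non-zero polynomial vanishes at all the pairs $(f^n(a), g^n(b))$.
Then for every $\epsilon>0$, we have
\[
\gcd\left(f^n(a)-a', \ g^n(b)-b'\right) \leq \exp(\epsilon d^n)
\]
for all $n$ outside a set of Banach density zero.
In particular, $f^n(a)-a'$ divides $g^n(b)-b'$
only for $n$ in a set of Banach density zero.
\end{thm}

By a diagonal argument, these results give (\ref{gcd conj})
along a set of integers of natural density one.
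We do not prove that the sets of excluded $n$ are finite,
so the full limit (\ref{gcd conj}) remains open.

\subsection{Strategy of the proof of the main theorem}
Assume that $f^*H \sim dH$.
If a multiple $mH$ has a section
vanishing to order $\sigma m/d^j$ along $f^{-j}(Y)$, then
\[
d^{-j}h_Y(f^j(P)) \leq \sigma^{-1}h_H(P)+O(1)
\]
outside a divisor.
This way of bounding a gcd by the Riemann--Roch theorem
appears in Garcia-Fritz and Pasten \cite{gp24},
and it was applied to $f^{-j}(Y)$ in \cite{mat25}.
In the polarized case a large $j$ does not help,
because the number of conditions
is a proportion $O(\sigma^2)$ of $h^0(mH)$ for every $j$.

We impose these conditions along $r$ different preimages at once.
The point is that the preimages can be chosen so that the losses of volume add up,
even though the subschemes may meet.
The total loss is $O(r\sigma^2)$, so we can take $\sigma$ of size $r^{-1/2}$.
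Then the {\it sum} of $r$ terms $d^{-j}h_Y(f^j(P))$ is $O(\sqrt{r}\,h_H(P))$,
and most of them are small.
This plays the role of a gap principle, as in Mumford \cite{mum65}.
Finally we move $P$ along the orbit,
using the weak form of the dynamical Mordell--Lang theorem.
That theorem was used in a similar way by Matsuzawa \cite{mat23}
to bound local heights outside a set of Banach density zero.

\subsection{Plan of the paper}
Section \ref{prel} contains the necessary facts on heights,
the precise form of the main theorem,
and its reduction to a height inequality.
Section \ref{prep} provides a count of sections
and criteria for the ramification hypothesis.
The height inequality and the theorems above
are proved in Section \ref{pf of main thm}.
Appendix A gives a sharper result when $Y$ is a non-periodic point.

\begin{NaC}
Varieties are irreducible and,
unless otherwise stated, defined over $\Qb \subset \mathbb{C}$.
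Endomorphisms of projective varieties are assumed to be surjective,
hence they are finite.
\begin{itemize}
\item A {\it model} of $X$ is a birational morphism
$X' \to X$ with $X'$ smooth and projective.
A {\it prime divisor over} $X$ is a prime divisor on a model.
\item $\ord_W(\II)$ : the order of an ideal sheaf $\II \subset \OO_X$
along a prime divisor $W$ over $X$.
\item $\ord_p(\II)$ : the largest $k$ with $\II_p \subset \mathfrak{m}_p^k$,
where $p$ is a closed point.
\item $\vol(B)$ : the volume of a $\mathbb{Q}$-divisor $B$.
\item A set $\EE \subset \mathbb{Z}_{\geq 0}$ has {\it Banach density zero} if
$\#(\EE \cap I)/\#I \to 0$ uniformly over intervals $I$ as $\#I \to \infty$.
\item An infinite orbit is {\it generic} if it meets
every proper closed subset in a finite set.
\end{itemize}
\end{NaC}

\section{Preliminaries}
\label{prel}

\subsection{Heights of closed subschemes}
Let $X$ be a projective variety.
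Silverman \cite{sil87} attached to every closed subscheme $Y \subsetneq X$
a height function $h_Y$ on $(X \setminus Y)(\Qb)$,
which is well defined up to a bounded function.
We use the following properties, all of which hold up to $O(1)$.
\begin{enumerate}
\item If $Y$ is an effective Cartier divisor,
then $h_Y$ is the Weil height of $\OO(Y)$.
\item If $\II_{Y}=\II_{Y_1}\II_{Y_2}$, then $h_Y=h_{Y_1}+h_{Y_2}$.
If $Y_1 \subset Y_2$, then $h_{Y_1} \leq h_{Y_2}$.
\item If $\phi \colon X' \to X$ is a surjective morphism of projective varieties,
then $h_Y \circ \phi=h_{\phi^{-1}(Y)}$,
where $\phi^{-1}(Y)$ is the scheme-theoretic preimage.
\end{enumerate}
We normalize so that $h_Y \geq 0$, and we put $h_Y=\infty$ on $Y$.
For an ample divisor $H$, we normalize so that $h_H \geq 1$.

If $Y \subset \PP^N$ is defined by forms $F_1, \dots, F_k$ with integer coefficients
and $P$ has coprime integer coordinates,
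then the finite places contribute $\log\gcd(F_1(P), \dots, F_k(P))$ to $h_Y(P)$.

\subsection{Greatest common divisors along orbits}
Let $X$ be a projective variety of dimension $N \geq 2$,
$f$ an endomorphism of $X$, $H$ an ample divisor,
and $Y$ a closed subscheme of codimension at least two.
We denote by $\II_n$ the ideal sheaf of $f^{-n}(Y)$.
Our hypothesis on ramification is the following.

\begin{defin}
Let $\alpha>1$. We say that $Y$ is {\it $\alpha$-diffuse} if
\[
\ord_W(\II_n)=o(\alpha^n)
\]
for every prime divisor $W$ over $X$.
No uniformity in $W$ is required.
\end{defin}

For $x \in X(\Qb)$ and $\epsilon>0$, we put $x_n:=f^n(x)$ and
\[
\EE_\epsilon:=\{n \geq 0 : h_Y(x_n)>\epsilon\, h_H(x_n)\}.
\]
We say that the orbit of $x$ has {\it growth rate} $\alpha>1$ if
there are $C \geq 1$ and $e \geq 0$ such that
\begin{equation}
\label{growth}
C^{-1}n^e\alpha^n \leq h_H(x_n) \leq Cn^e\alpha^n \qquad (n \gg 0).
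\end{equation}

\begin{thm}
\label{main thm}
Let $x \in X(\Qb)$ have a Zariski dense orbit of growth rate $\alpha>1$.
Assume that $Y$ is $\alpha$-diffuse and that
\begin{equation}
\label{degree}
(f^{n*}H)^2 \cdot H^{N-2}=O(\alpha^{2n}).
\end{equation}
Then $\EE_\epsilon$ has Banach density zero for every $\epsilon>0$.
\end{thm}

Neither the hypotheses nor the conclusion depend on the choice of $H$.

\begin{ex}
\label{examples}
\begin{enumerate}
\item Let $f$ be {\it polarized}, that is, $f^*H \sim dH$ with $d \geq 2$.
By \cite{cs93}, we have $h_H(x_n)=d^n\hat{h}(x)+O(1)$,
where $\hat{h}(x)>0$ unless $x$ is preperiodic.
Hence (\ref{growth}) and (\ref{degree}) hold with $\alpha=d$
for every Zariski dense orbit.

\item Let $X$ be a smooth surface and let $d_1(f)>1$.
A Zariski dense orbit has arithmetic degree $d_1(f)$ by \cite{mss18}.
Sano \cite{san18} proved that, on a smooth variety,
an orbit of arithmetic degree $\alpha>1$ satisfies (\ref{growth}).
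Since $\deg f \leq d_1(f)^2$,
both (\ref{growth}) and (\ref{degree}) hold with $\alpha=d_1(f)$.
\end{enumerate}
\end{ex}

\begin{rmk}
The hypothesis on $Y$ cannot be omitted.
Let $f=(X_0^d:X_1^d:X_2^d)$, $Y=\{(1:0:0)\}$ and $x=(1:6:10)$.
The numbers $6^i10^j$ are distinct,
so every non-zero polynomial has a dominant monomial along the orbit,
and the orbit is Zariski dense.
However, $h(x_n)=d^n\log 10$ and $h_Y(x_n) \geq d^n\log 2+O(1)$.
\end{rmk}

\subsection{Reduction Theorem}
We need the following weak form of the dynamical Mordell--Lang conjecture.

\begin{thm}[\cite{bgt15}]
\label{weak dml}
Let $Z \subset X$ be a closed subset.
Then $\{n : x_n \in Z\}$ is the union of
finitely many arithmetic progressions and a set of Banach density zero.
\end{thm}

If the orbit is Zariski dense and $Z \neq X$,
then no infinite progression occurs.
Indeed, a progression of difference $b$ would force
all but finitely many $x_n$ into $Z \cup f(Z) \cup \dots \cup f^{b-1}(Z)$.

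\begin{thm}
\label{reduction thm}
Let $\alpha>1$. Assume that for every $\eta>0$,
there are a non-empty finite set $S \subset \mathbb{Z}_{\geq 0}$,
a closed subset $Z \subsetneq X$ and a constant $C'$ such that
\begin{equation}
\label{average}
\frac{1}{\#S}\sum_{j \in S}\frac{h_Y(f^j(P))}{\alpha^j}
\leq \eta\, h_H(P)+C'
\end{equation}
for all $P \in (X \setminus Z)(\Qb)$.
Then for every Zariski dense orbit of growth rate $\alpha$ and every $\epsilon>0$,
the set $\EE_\epsilon$ has Banach density zero.
\end{thm}

\begin{proof}
Fix $\eta>0$ and take $S, Z, C'$ as in the assumption.
By (\ref{growth}), there is $k_0$ such that
\[
h_H(x_{k+j}) \geq C^{-2}\alpha^jh_H(x_k), \qquad \eta\, h_H(x_k) \geq C'
\]
for all $k \geq k_0$ and $j \geq 0$.
By Theorem \ref{weak dml}, the set
\[
\mathcal{B}:=\{k : k<k_0 \text{ or } x_k \in Z\}
\]
has Banach density zero.
Let $k \notin \mathcal{B}$ and apply (\ref{average}) to $P=x_k$.
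All the terms of the sum are non-negative,
and a term with $k+j \in \EE_\epsilon$ is at least $\epsilon C^{-2}h_H(x_k)$.
Hence
\[
\frac{\#\{j \in S : k+j \in \EE_\epsilon\}}{\#S} \leq \frac{2C^2\eta}{\epsilon}.
\]
For $k \in \mathcal{B}$, the left hand side is at most $1$.
We sum over $k$ in an interval $I$.
Since $\#(\EE_\epsilon \cap (I+j)) \geq \#(\EE_\epsilon \cap I)-j$, we get
\[
\#(\EE_\epsilon \cap I)-\max S
\leq \frac{2C^2\eta}{\epsilon}\#I+\#(\mathcal{B} \cap I).
\]
Therefore
\[
\limsup_{\#I \to \infty}\frac{\#(\EE_\epsilon \cap I)}{\#I}
\leq \frac{2C^2\eta}{\epsilon}.
\]
The constant $C$ does not depend on $\eta$, so we may let $\eta \to 0$.
\end{proof}

\section{Preparation for the Main Theorem}
\label{prep}

Recall that the volume of a $\mathbb{Q}$-divisor
depends only on its numerical class,
does not decrease when an effective divisor is added,
and is preserved by birational pull back (cf. \cite[Section 2.2]{laz04}).
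We will replace big divisors by ample ones
using Fujita's approximation theorem.

\begin{thm}[{\cite[Theorem 11.4.4]{laz04}}]
\label{fujita}
Let $B$ be a big $\mathbb{Q}$-divisor
on a projective variety $X'$ of dimension $N$, and let $\delta>0$.
Then there are a model $\mu \colon X'' \to X'$
and an ample $\mathbb{Q}$-divisor $A$ on $X''$ such that
$\mu^*B-A$ is numerically equivalent to an effective $\mathbb{Q}$-divisor
and $A^N \geq \vol(B)-\delta$.
\end{thm}

The next lemma says that the cost of vanishing in codimension two
is quadratic in the order of vanishing.

\begin{lem}
\label{count}
Let $X'$ be a smooth projective variety of dimension $N \geq 2$
and $M$ a divisor on $X'$.
Let $u, v \in H^0(X', M)$ define a subscheme $T$
which is empty or of codimension two, with ideal sheaf $\mathfrak{b}$.
Let $A_1, A_2$ be ample $\mathbb{Q}$-divisors and $t \in \mathbb{Q}_{>0}$.
Assume that
\[
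m(A_2-A_1)+iM
\]
is base point free for all sufficiently divisible $m$
and all integers $0 \leq i<mt$.
Then for such $m$, we have
\[
h^0\left(X', \OO(mA_1) \otimes \mathfrak{b}^{mt}\right)
\geq \frac{m^N}{N!}
\left(A_1^N-\binom{N}{2}t^2A_2^{N-2} \cdot M^2\right)+O(m^{N-1}).
\]
\end{lem}

\begin{proof}
Along $T$, the sections $u, v$ form a regular sequence.
Hence the cycle of $T$ represents $M^2$, and
\[
\mathfrak{b}^i/\mathfrak{b}^{i+1} \cong \OO_T(-iM)^{\oplus (i+1)}.
\]
A general section of $m(A_2-A_1)+iM$ vanishes at no associated point of $T$.
Multiplying by it, we see that $h^0(T, mA_1-iM) \leq h^0(T, mA_2)$.
The filtration by the powers of $\mathfrak{b}$ now gives
\[
h^0\left(X', \OO(mA_1) \otimes \mathfrak{b}^{mt}\right)
\geq h^0(X', mA_1)-\binom{mt+1}{2}h^0(T, mA_2).
\]
By the asymptotic Riemann--Roch theorem,
the leading terms of $h^0(X', mA_1)$ and $h^0(T, mA_2)$ are
\[
\frac{m^N}{N!}A_1^N \quad \text{and} \quad
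\frac{m^{N-2}}{(N-2)!}A_2^{N-2} \cdot M^2.
\]
The inequality follows.
\end{proof}

The rest of this section is only used
to check that a given subscheme is diffuse.
On projective spaces we rely on a theorem of Dinh and Sibony.

\begin{thm}[\cite{ds08}]
\label{ds}
Let $f$ be an endomorphism of $\PP^N_{\mathbb{C}}$
given by forms of degree $d \geq 2$.
There is a finite, possibly empty, collection of exceptional subvarieties
with the following property.
If a hypersurface $D$ contains none of them, then
$(d^n\deg D)^{-1}f^{n*}[D]$ converges to the Green current of $f$,
which has continuous local potentials.
\end{thm}

\begin{prop}
\label{diffuse}
The subscheme $Y$ is $\alpha$-diffuse in each of the following cases.
\begin{enumerate}
\item $X=\PP^N$, $f$ is given by forms of degree $\alpha=d \geq 2$,
and $Y$ contains no exceptional subvariety.
\item $X=\PP^1 \times \PP^1$, $f=f_1 \times f_2$ with $\deg f_i=\alpha=d \geq 2$,
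and $Y=\{(y_1, y_2)\}$, where $y_1$ has infinite backward orbit under $f_1$.
\item $X$ is smooth, and the largest local degree of $f^n$
at a point of $f^{-n}(Y)$ is $o(\alpha^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
In all three cases $X$ is smooth.
Let $W$ be a prime divisor over $X$ with log discrepancy $a(W)$,
and let $p$ be a closed point of its image in $X$.
By the Izumi inequality \cite[Proposition 5.10]{jm12}
and the upper semicontinuity of the order, we have
\[
\ord_W(\II_n) \leq a(W)\ord_p(\II_n).
\]
So it is enough to prove $\ord_p(\II_n)=o(\alpha^n)$ for each fixed $p$.

(1) Choose a hypersurface $D$ which contains the subscheme $Y$
and none of the subvarieties in Theorem \ref{ds}.
Then $\ord_p(\II_n)$ is at most the Lelong number of $f^{n*}[D]$ at $p$.
Lelong numbers are upper semicontinuous under weak convergence,
and those of the Green current vanish.
Hence $\ord_p(\II_n)=o(d^n)$.

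(2) Write $p=(p_1, p_2)$, and let $e_i \leq d$ be
the ramification index of $f_1$ at $f_1^i(p_1)$.
We have $\ord_p(\II_n) \leq e_0 \cdots e_{n-1}$,
and $\ord_p(\II_n)=0$ unless $f_1^n(p_1)=y_1$.
Suppose that the order is not $o(d^n)$.
Then $e_i=d$ for all large $i$, and $f_1^n(p_1)=y_1$ for infinitely many $n$.
Thus $y_1$ belongs to a cycle of totally ramified points.
Such a cycle is equal to its own preimage, contrary to the assumption.

(3) Let $\nu$ be the maximum of $\ord_q(\II_Y)$ over $q \in X$.
Assume that $q:=f^n(p) \in Y$, and let $\ell$ be the local degree of $f^n$ at $p$,
that is, the length of $\OO_p/\mathfrak{m}_q\OO_p$.
Then $\mathfrak{m}_p^{\ell} \subset \mathfrak{m}_q\OO_p$.
If $\ord_p(\II_n) \geq (\nu+1)\ell$,
then $\II_Y\OO_p \subset \mathfrak{m}_q^{\nu+1}\OO_p$.
Since $\OO_q \to \OO_p$ is faithfully flat,
this gives $\ord_q(\II_Y)>\nu$, which is impossible.
Hence $\ord_p(\II_n)<(\nu+1)\ell$.
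\end{proof}

\section{Proof of the Main Theorem}
\label{pf of main thm}

Let $X, f, Y, \alpha$ be as in Theorem \ref{main thm}.
By Theorem \ref{reduction thm}, we have to establish (\ref{average}).
After replacing $H$ by a multiple,
we may assume that $H$ is very ample and that $\II_Y(H)$ is globally generated.
Put $q_j:=\lceil \alpha^j \rceil$ and
\[
\kappa:=1+\binom{N}{2}\sup_{j \geq 0}
\frac{(f^{j*}H)^2 \cdot H^{N-2}}{q_j^2}.
\]
This number is finite by (\ref{degree}).

\subsection{One preimage}
It is essential that the constant $\kappa$ in the following lemma
depends neither on the model nor on $B$.

\begin{lem}
\label{one step}
Let $\pi \colon X' \to X$ be a model,
and $B$ a big $\mathbb{Q}$-divisor on $X'$ such that $\pi^*H-B$ is effective.
Let $\sigma \in \mathbb{Q}_{>0}$.
Then for every sufficiently large $j$,
there are a model $\rho \colon X'' \to X'$
and an effective divisor $E$ on $X''$ such that
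$\II_j\OO_{X''}=\OO(-E)$ and
\[
\vol\left(\rho^*B-\frac{\sigma}{q_j}E\right) \geq \vol(B)-\kappa\sigma^2.
\]
\end{lem}

\begin{proof}
By Theorem \ref{fujita}, after replacing $X'$ by a higher model,
there is an ample $\mathbb{Q}$-divisor $A$ on $X'$ such that
$B-A$ is numerically equivalent to an effective $\mathbb{Q}$-divisor and
\begin{equation}
\label{approx}
A^N \geq \vol(B)-\frac{\sigma^2}{2}.
\end{equation}
Let $W_1, \dots, W_s$ be the prime divisors on $X'$
whose images in $X$ have codimension at least two.
Choose a very ample divisor $G$ such that every $G+W_k$ is base point free,
and choose $b>0$ such that $b\pi^*H-G$ is big.
None of these choices depends on $j$.

Now let $j$ be large. Put
\[
t:=\frac{\sigma}{q_j}, \quad
H_j:=\pi^*f^{j*}H, \quad
F:=\sum_{k}\ord_{W_k}(\II_j)W_k, \quad
c:=\sum_{k}\ord_{W_k}(\II_j).
\]
Since $Y$ is $\alpha$-diffuse, we have
\begin{equation}
\label{small}
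tc \to 0 \quad \text{and} \quad tF \to 0 \qquad (j \to \infty).
\end{equation}

The pull back of $H^0(X, \II_Y(H))$ by $f^j \circ \pi$
is a linear system in $|H_j|$ with base ideal $\II_j\OO_{X'}$.
As $f$ is finite, $f^{-j}(Y)$ has codimension at least two.
So the fixed part of this system is $F$.
Put $M:=H_j-F$.
The moving part contains two sections $u, v \in H^0(X', M)$
whose divisors have no common component.
The ideal sheaf $\mathfrak{b}$ which they define satisfies
\begin{equation}
\label{inclusion}
\mathfrak{b} \cdot \OO(-F) \subset \II_j\OO_{X'}.
\end{equation}

Define
\[
A_1:=A-tF, \qquad A_2:=A+tcG.
\]
By (\ref{small}), both are ample for large $j$, and both converge to $A$.
For sufficiently divisible $m$ and $0 \leq i<mt$, the divisor
\[
m(A_2-A_1)+iM=(mt-i)(cG+F)+i(cG+H_j)
\]
is base point free. Hence Lemma \ref{count} applies.

Let $\rho \colon X'' \to X'$ be a model with $\II_j\OO_{X''}=\OO(-E)$.
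By (\ref{inclusion}), we have an injection
\[
H^0\left(X', \OO(mA_1) \otimes \mathfrak{b}^{mt}\right)
\hookrightarrow H^0\left(X'', m(\rho^*A-tE)\right).
\]
Therefore
\begin{equation}
\label{vol bound}
\vol(\rho^*B-tE) \geq \vol(\rho^*A-tE)
\geq A_1^N-\binom{N}{2}t^2A_2^{N-2} \cdot M^2.
\end{equation}

It remains to estimate the last term as $j \to \infty$.
Since $A_2$ and $H_j$ are nef and $F$ is effective, (\ref{small}) gives
\[
\begin{split}
t^2A_2^{N-2} \cdot M^2
&=t^2A_2^{N-2} \cdot H_j^2-2t^2A_2^{N-2} \cdot H_j \cdot F+A_2^{N-2} \cdot (tF)^2 \\
&\leq t^2A_2^{N-2} \cdot H_j^2+o(1).
\end{split}
\]
The divisor
\[
(1+btc)\pi^*H-A_2=(\pi^*H-B)+(B-A)+tc(b\pi^*H-G)
\]
is pseudo-effective.
So we may replace the factors $A_2$ by $(1+btc)\pi^*H$ one at a time,
all the other factors being nef. We obtain
\[
A_2^{N-2} \cdot H_j^2 \leq (1+btc)^{N-2}(f^{j*}H)^2 \cdot H^{N-2}.
\]
By the definition of $\kappa$, it follows that
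\[
\binom{N}{2}t^2A_2^{N-2} \cdot M^2 \leq (\kappa-1)\sigma^2+o(1).
\]
Since $A_1^N \to A^N$, the inequalities (\ref{approx}) and (\ref{vol bound}) yield
\[
\vol(\rho^*B-tE) \geq \vol(B)-\kappa\sigma^2+\frac{\sigma^2}{2}+o(1).
\]
This proves the lemma.
\end{proof}

\subsection{Many preimages}

\begin{prop}
\label{key ineq}
For every $r \geq 1$, there are integers $0 \leq j_1<\dots<j_r$
and a closed subset $Z \subsetneq X$ such that
\[
\sum_{i=1}^{r}\frac{h_Y(f^{j_i}(P))}{\alpha^{j_i}}
\leq 4\sqrt{\kappa r}\,h_H(P)+O(1)
\]
for all $P \in (X \setminus Z)(\Qb)$.
\end{prop}

\begin{proof}
Choose $\sigma \in \mathbb{Q}$ with
\[
\frac{1}{2\sqrt{\kappa r}} \leq \sigma<\frac{1}{\sqrt{\kappa r}}.
\]
We claim that for every $0 \leq k \leq r$, there are $j_1<\dots<j_k$
and a model $\pi \colon X' \to X$ with $\II_{j_i}\OO_{X'}=\OO(-E_i)$, such that
\[
B_k:=\pi^*H-\sum_{i=1}^{k}\frac{\sigma}{q_{j_i}}E_i
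\]
has volume at least $H^N-k\kappa\sigma^2$.
This lower bound is positive, because $H^N \geq 1>r\kappa\sigma^2$.
For $k=0$, any model will do.
If the claim holds for $k<r$, then $B_k$ is big and $\pi^*H-B_k$ is effective.
So Lemma \ref{one step}, applied with a large $j_{k+1}$,
gives the claim for $k+1$.

In particular $B_r$ is big,
and some multiple of it is linearly equivalent to an effective divisor $D$.
Let $Z$ be the image in $X$ of the support of $D+\sum_iE_i$.
Let $P \notin Z$ and choose $P' \in X'(\Qb)$ with $\pi(P')=P$.
We have
\[
h_D(P') \geq 0, \qquad h_{E_i}(P')=h_Y(f^{j_i}(P))+O(1).
\]
By the additivity of Weil heights, we get
\[
\sum_{i=1}^{r}\frac{\sigma}{q_{j_i}}h_Y(f^{j_i}(P)) \leq h_H(P)+O(1).
\]
Since $q_j \leq 2\alpha^j$ and $\sigma^{-1} \leq 2\sqrt{\kappa r}$,
the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Given $\eta>0$, take $r \geq 16\kappa/\eta^2$.
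Dividing the inequality of Proposition \ref{key ineq} by $r$,
we obtain (\ref{average}) with $S=\{j_1, \dots, j_r\}$.
Now apply Theorem \ref{reduction thm}.
\end{proof}

\subsection{Projective spaces and pairs of polynomials}

\begin{proof}[Proof of Theorem \ref{intro proj}]
By Example \ref{examples} (1) and Proposition \ref{diffuse} (1),
the hypotheses of Theorem \ref{main thm} hold with $\alpha=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro poly}]
The endomorphism $f \times g$ of $\PP^1 \times \PP^1$
is polarized by $H=\OO(1, 1)$,
and the orbit of $x=(a, b)$ is Zariski dense.
By Proposition \ref{diffuse} (2), the point $Y=\{(a', b')\}$ is $d$-diffuse.
For $x_n \notin Y$, we have
\[
\log\gcd\left(f^n(a)-a', \ g^n(b)-b'\right) \leq h_Y(x_n)+O(1).
\]
Since $h_H(x_n)=O(d^n)$, Theorem \ref{main thm} gives the first assertion.

The integer $a$ is not preperiodic for $f$, since the orbit of $x$ is Zariski dense.
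Hence there is $\gamma>0$ with $\log|f^n(a)-a'| \geq \gamma d^n$ for all large $n$.
Taking $\epsilon<\gamma$, we get the second assertion.
\end{proof}

\begin{rmk}
Let $\phi$ be a rational map from $\PP^N$ to a projective space,
given by forms of degree $k$ without common factor,
and let $Y$ be the subscheme defined by these forms.
Then $h(\phi(P))=k\,h(P)-h_Y(P)+O(1)$.
So under the assumptions of Theorem \ref{intro proj},
the ratio $h(\phi(x_n))/h(x_n)$ tends to $k$ along a set of density one.
This is a dynamical counterpart of the height bound at $S$-unit points in \cite{cz05}.
\end{rmk}

\appendix
\section{A sharper bound for a non-periodic point}

When $Y$ is a non-periodic point, its preimages are disjoint,
and they need not be chosen far apart.
For a generic orbit, this bounds the number of elements of $\EE_\epsilon$
in a distant interval independently of its length.

\begin{prop}
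Let $X$ be smooth of dimension $N \geq 2$, and let $f^*H \sim dH$ with $d \geq 2$.
Let $Y=\{y\}$ be a reduced point which is not periodic,
and let $x$ have a generic orbit.
Then for every $\epsilon>0$ and $L \geq 1$, we have
\[
\#\left(\EE_\epsilon \cap [k, k+L)\right) \leq \epsilon^{-N/(N-1)}
\]
for all sufficiently large $k$.
\end{prop}

\begin{proof}
Suppose not. Then there is a set $S \subset [0, L)$ of
$r>\epsilon^{-N/(N-1)}$ integers
such that $k+S \subset \EE_\epsilon$ for infinitely many $k$.
We can choose $\sigma \in \mathbb{Q}$ with
\[
\frac{1}{r\epsilon}<\sigma<r^{-1/N}.
\]
For sufficiently divisible $m$, put $a_j:=m\sigma/d^j$.
The morphism $f^j$ is finite and flat of degree $d^{Nj}$,
and the sets $f^{-j}(y)$ are pairwise disjoint.
Hence the colength of $\prod_{j \in S}\II_j^{a_j}$ is
\[
\sum_{j \in S}d^{Nj}\binom{a_j+N-1}{N}=\frac{m^N}{N!}r\sigma^N+O(m^{N-1}).
\]
Since $r\sigma^N<1 \leq H^N$,
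some $mH$ has a non-zero section lying in this ideal.
Outside its zero locus, we have
\[
\sum_{j \in S}\frac{\sigma}{d^j}h_Y(f^j(P)) \leq h_H(P)+O(1).
\]
As the orbit is generic, this applies to $P=x_k$ for all large $k$.
We also have $h_H(x_{k+j})=d^jh_H(x_k)+O(1)$ for $j \in S$. Therefore
\[
r\sigma\epsilon\, h_H(x_k) \leq h_H(x_k)+O(1)
\]
for infinitely many $k$.
This is impossible, because $r\sigma\epsilon>1$ and $h_H(x_k) \to \infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab26}
{\it A classical proof of Vojta's conjecture for blowups of Abelian surfaces
and Silverman's GCD conjecture for elliptic divisibility sequences},
preprint, arXiv:2612.27652.

\bibitem{bgt15}
J.~P. Bell, D. Ghioca and T.~J. Tucker,
{\it The dynamical Mordell--Lang problem for Noetherian spaces},
Funct. Approx. Comment. Math. {\bf 53} (2015).

\bibitem{bcz03}
Y. Bugeaud, P. Corvaja and U. Zannier,
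{\it An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$},
Math. Z. {\bf 243} (2003).

\bibitem{cs93}
G.~S. Call and J.~H. Silverman,
{\it Canonical heights on varieties with morphisms},
Compositio Math. {\bf 89} (1993).

\bibitem{cz05}
P. Corvaja and U. Zannier,
{\it A lower bound for the height of a rational function at $S$-unit points},
Monatsh. Math. {\bf 144} (2005).

\bibitem{ds08}
T.-C. Dinh and N. Sibony,
{\it Equidistribution towards the Green current for holomorphic maps},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 41} (2008).

\bibitem{gp24}
N. Garcia-Fritz and H. Pasten,
{\it A criterion for nondensity of integral points},
Bull. Lond. Math. Soc. {\bf 56} (2024).

\bibitem{hua20}
K. Huang,
{\it Generalized greatest common divisors for orbits under rational functions},
Monatsh. Math. {\bf 191} (2020).

\bibitem{jm12}
M. Jonsson and M. Musta\c{t}\u{a},
{\it Valuations and asymptotic invariants for sequences of ideals},
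Ann. Inst. Fourier {\bf 62} (2012).

\bibitem{laz04}
R. Lazarsfeld,
{\it Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{lev19}
A. Levin,
{\it Greatest common divisors and Vojta's conjecture for blowups of algebraic tori},
Invent. Math. {\bf 215} (2019).

\bibitem{mat20}
Y. Matsuzawa,
{\it Vojta's conjecture, heights associated with subschemes,
and primitive prime divisors in arithmetic dynamics}, preprint, 2020.

\bibitem{mat23}
Y. Matsuzawa,
{\it Growth of local height functions along orbits of self-morphisms
on projective varieties}, Int. Math. Res. Not. (2023).

\bibitem{mat25}
Y. Matsuzawa,
{\it Growth of generalized greatest common divisors along orbits
of self-rational maps on projective varieties}, preprint, arXiv:2507.05027.

\bibitem{mss18}
Y. Matsuzawa, K. Sano and T. Shibata,
{\it Arithmetic degrees and dynamical degrees of endomorphisms on surfaces},
Algebra Number Theory {\bf 12} (2018).

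\bibitem{mum65}
D. Mumford,
{\it A remark on Mordell's conjecture}, Amer. J. Math. {\bf 87} (1965).

\bibitem{san18}
K. Sano,
{\it Growth rate of ample heights and the dynamical Mordell--Lang conjecture},
Int. J. Number Theory {\bf 14} (2018).

\bibitem{sil87}
J.~H. Silverman,
{\it Arithmetic distance functions and height functions in Diophantine geometry},
Math. Ann. {\bf 279} (1987).

\bibitem{sil05}
J.~H. Silverman,
{\it Generalized greatest common divisors, divisibility sequences,
and Vojta's conjecture for blowups}, Monatsh. Math. {\bf 145} (2005).

\bibitem{sil24}
J.~H. Silverman,
{\it Dynamical degrees, arithmetic degrees, and canonical heights:
history, conjectures, and future directions}, preprint, 2024.

\end{thebibliography}

\end{document}
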